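\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dimh}{\dim_{\mathscr{H}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
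\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Maps hypercyclic for all translations]{The Minimal Growth of Holomorphic Maps\\ Hypercyclic for All Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least order of a meromorphic map from $\C^n$ to $\CP^m$ which is hypercyclic for all nontrivial translations is exactly $2-1/n$. An entire function of one variable with this property can satisfy $\log M(r)\le\psi(r)$, with $\psi$ convex in $\log r$, if and only if $\int^\infty\psi(r)r^{-2}\dif r=\infty$. More generally, the hypercyclic directions of a map of order $\rho$ have Hausdorff dimension at most $n\rho$. This bound is sharp, and for $n=1$ the infimum of the orders compatible with a prescribed set of directions is its Hausdorff dimension. Finally, the sets of directions compatible with every transcendental growth rate are precisely those of strong measure zero. These results answer several questions of Guo and Xie.
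\end{abstract}

\maketitle

\section{\bf Introduction}

For $a\in\C^n$, write $\T_af=f(\bullet+a)$. A holomorphic map $f$ from $\C^n$ to a complex manifold $Y$ is {\em hypercyclic} for $\T_a$ if every $g\in\mathsf{Hol}(\C^n,Y)$ is the locally uniform limit of $\T_{l_ka}f$ for some integers $l_k\to+\infty$. We use the same definition for meromorphic maps to $Y=\CP^m$, requiring that each compact set be free of indeterminacy points of $\T_{l_ka}f$ for large $k$. The set of {\em hypercyclic directions} of $f$ is
\[
I_f:=\{a\in\Sp^{2n-1}: f\text{ is hypercyclic for }\T_a\}.
\]

Hypercyclic entire functions go back to Birkhoff~\cite{Bi}. His theorem has been strengthened in two opposite ways. The first makes the growth small. Call a continuous function $\phi:\R_{\ge0}\to\R_{>0}$ a {\em transcendental growth function} if $\phi(r)/r^N\to\infty$ for all $N$, and let $\mathsf{S}_\phi$ be the set of $F\in\mathsf{Hol}(\C^n,\C^m)$ with $\norm{F(z)}\le\phi(\norm z)$ everywhere.

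\begin{thm}[Du\u{\i}os Ruis~\cite{DR} for $n=1$ and one direction; Guo--Xie~\cite{GX1}]\label{countable}
For every transcendental growth function $\phi$ and every countable $E\subset\Sp^{2n-1}$, some $F\in\mathsf S_\phi$ satisfies $E\subset I_F$. \qed
\end{thm}

For curves in $\CP^m$, the corresponding result of Chen, Huynh and Xie~\cite{CHX} answered a problem of Dinh and Sibony~\cite[Problem 9.1]{DS}. The second strengthening makes the set of translations large, and comes with no growth estimate.

\begin{thm}[Costakis--Sambarino~\cite{CS} for $n=1$; Bayart--Gauthier~\cite{BG}]\label{all}
There are entire functions on $\C^n$ hypercyclic for all $\T_a$, $a\ne0$. \qed
\end{thm}

Guo and Xie discovered that the two cannot be combined.

\begin{thm}[\cite{GX1,GX2}]
There is a transcendental growth function $\phi$ such that, for all $F\in\mathsf S_\phi$, the set $I_F$ has Lebesgue measure zero, and has Hausdorff dimension zero if $n=1$. \qed
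\end{thm}

They asked for the exact relation between growth and directions: how large the dimension of $I_F$ can be under slow growth when $n\ge2$~\cite[Question 1.9]{GX2}; which uncountable sets of directions can be prescribed~\cite[Question 1.10]{GX2}; and what the minimal growth is for entire or meromorphic maps hypercyclic for all translations~\cite[Question 1.14(3)]{GX2}. We take up these three questions. The parallel problems on frequent hypercyclicity, for which see~\cite{CGX}, are not treated here.

\smallskip
Put $\ddc=\frac{\ii}{2\pi}\partial\bar\partial$ and $\alpha=\ddc\norm z^2$. For a holomorphic map $f$ to a K\"ahler manifold $(Y,\omega)$, or a meromorphic map to $\CP^m$ with the Fubini--Study form, set
\[
T_f(r)=\int_1^r\frac{\dif t}{t^{2n-1}}\int_{\norm z<t}f^*\omega\wedge\alpha^{n-1},
\qquad
\rho_f=\limsup_{r\to\infty}\frac{\log^+T_f(r)}{\log r}.
\]
We give $\C^m\subset\CP^m$ the Fubini--Study form. For an entire map $F$ with maximum modulus $M_F$, we then have $T_F\le\log^+M_F+O(1)$, and $\rho_F$ is the usual order. Both $T_f$ and $\log M_F$ are convex in $\log r$, so it is natural to consider bounds with this property.

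\medskip\noindent{\bf Theorem A.}
{\it Let $n,m\ge1$.
\begin{itemize}
\item[(1)] Let $\psi:\R_{\ge1}\to\R_{>0}$ be nondecreasing and convex in $\log r$, with
\begin{equation}\label{test}
\int^\infty\frac{\psi(r)^n}{r^{2n}}\,\dif r=\infty.
\end{equation}
Then there is a meromorphic map $f$ from $\C^n$ to $\CP^m$, holomorphic if $m\ge n$, which is hypercyclic for all $\T_a$, $a\neq0$, and satisfies $T_f(r)\le\psi(r)$ for large $r$. If $n=1$, there is also such an entire map $F:\C\to\C^m$ with $\log M_F(r)\le\psi(r)$ for large $r$.
\smallskip
\item[(2)] Let $f$ be a meromorphic map from $\C^n$ to $\CP^m$, or a holomorphic map from $\C^n$ to a connected K\"ahler manifold of positive dimension. If
\[
\int^\infty\frac{T_f(r)^n\,(\log\log r)^{n-1}}{r^{2n}}\,\dif r<\infty,
\]
then $I_f$ has Lebesgue measure zero.
\end{itemize}}

\medskip
Thus the least order of a meromorphic map hypercyclic for all translations is $2-1/n$. More precisely, the growth
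\[
T_f(r)=O\big(r^{2-1/n}(\log r)^{-\lambda}\big)
\]
is possible if and only if $\lambda\le1/n$. For $n=1$, condition~\eqref{test} is necessary and sufficient, for entire and for meromorphic functions. In particular, the functions of Costakis and Sambarino can have exponential type zero.

Below the critical order, growth is governed by Hausdorff dimension.

\medskip\noindent{\bf Theorem B.}
{\it
\begin{itemize}
\item[(1)] Every map $f$ as in Theorem~A(2) satisfies $\dimh I_f\le n\rho_f$.
\smallskip
\item[(2)] For $0<\rho\le2-1/n$, there is a meromorphic map from $\C^n$ to $\CP^m$, holomorphic if $m\ge n$, of order $\rho$ with $\dimh I_f=n\rho$. For $0<\rho\le1$, there is also such an entire map to $\C^m$.
\smallskip
\item[(3)] Let $Y=\C^m$ or $\CP^m$. For every nonempty set $E\subset\Sp^1$,
\[
\inf\{\rho_f: f\in\mathsf{Hol}(\C,Y),\ E\subset I_f\}=\dimh E.
\]
\end{itemize}}

\medskip
By (1), the infimum asked for in~\cite[Question 1.9]{GX2} is $0$ for all $n$ and $m$. For $n\ge2$, no formula in terms of $\dimh E$ alone can replace (3). Indeed, the unit circle of a complex line forces an entire map to have order at least $1$, by restriction to that line, while (2) gives direction sets of dimension $1$ at order $1/n$.

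For entire functions of several variables, we obtain the following quantitative form of Theorem~\ref{all}.

\medskip\noindent{\bf Theorem C.}
{\it For all $n,m\ge1$, there is an entire map $F:\C^n\to\C^m$ of finite order which is hypercyclic for all $\T_a$, $a\ne0$.}

\medskip
Lastly, we find the exact scope of Theorem~\ref{countable}. A set has {\em strong measure zero} if, for any positive numbers $(\epsilon_k)_{k\ge1}$, it can be covered by a sequence of balls of radii $\epsilon_k$.

\medskip\noindent{\bf Theorem D.}
{\it A set $E\subset\Sp^{2n-1}$ has strong measure zero if and only if, for every transcendental growth function $\phi$, some $F\in\mathsf S_\phi$ satisfies $E\subset I_F$.}

\medskip
An uncountable Borel set never has strong measure zero, so Theorem~\ref{countable} is optimal among Borel sets. Whether it holds for some uncountable set is independent of ZFC, by the results of Sierpi\'nski~\cite{Si} and Laver~\cite{La} on Borel's conjecture.

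\smallskip
The exponent $2-1/n$ comes from a count. A unit ball at distance $r$ from the origin meets a proportion $r^{1-2n}$ of the rays. If $f$ imitates a suitable fixed map on such a ball, the ball carries a definite Monge--Amp\`ere mass, and the available mass is about $T_f(r)^n$. Counts of this kind fail without a quantitative nondegeneracy assumption~\cite{CoS}. For entire maps $\C^n\to\C^n$, related B\'ezout bounds with exponent $n$ are due to Li and Taylor~\cite{LT} and to Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c~\cite[\S1.4]{BPPSS}. Covering arguments that bound the dimension of a parameter set appear in~\cite{GX1} and, for weighted shifts, in~\cite{BCM,CEMM}. To attain the count, we interpolate on products of planar lattices, which the Chinese remainder theorem places near every ray.

We do not settle the following.

\begin{ques}
For $n\ge2$, what is the least order in Theorem~C? We only know that the infimum is finite and at least $2-1/n$. What is the least order of holomorphic maps to $\CP^m$ hypercyclic for all translations when $m<n$?
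\end{ques}

\begin{ques}
For $n\ge2$, to what extent is the factor $(\log\log r)^{n-1}$ in Theorem~A(2) needed?
\end{ques}

Sect.~\ref{sec:prep} reduces the constructions to a problem at a single scale. Sect.~\ref{sec:bounds} proves Theorems A(2) and B(1), and Sect.~\ref{sec:constr} proves Theorems A(1) and B(2). Theorems B(3), C and D occupy Sect.~\ref{sec:one}, \ref{sec:finite} and~\ref{sec:smz}. Appendix~\ref{app} answers the question of~\cite{GX2} on harmonic maps.

\section{\bf Preparations}\label{sec:prep}

We write $\B(c,r)\subset\C^n$ for balls and $\D(c,r)\subset\C$ for discs. The letters $C,c_0$ denote positive constants which may change from line to line. Entire maps take values in $V=\C^m$ or $\C^{m+1}$.

We use two classical facts. {\em Bernstein's inequality} says that a polynomial map $p$ of degree at most $k$, bounded by $1$ on $\B(c,s)$, satisfies $\norm{p(z)}\le\max\{1,\norm{z-c}/s\}^k$ on $\C^n$. The second is a case of the Bernstein--Walsh theorem~\cite[Theorem 6.3.1]{Ra}.

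\begin{lem}\label{cutoff}
Let $K_0,K_1\subset\C$ be disjoint compact sets whose union has connected complement. There is $C$ such that, for every $k\ge1$, some polynomial $\chi$ of degree at most $Ck$ satisfies $|\chi|\le e^{-k}$ on $K_0$ and $|1-\chi|\le e^{-k}$ on $K_1$. \qed
\end{lem}

\subsection{Targets}

\begin{defi}
A {\sl target} is a triple $\tau=(G,R,\epsilon)$, where $G:\C^n\to V$ is a polynomial map, $R\ge1$ and $0<\epsilon\le1$. A map $F$ {\sl hits} $\tau$ at $w$ if $\norm{F(w+z)-G(z)}<\epsilon$ for $\norm z\le R$. It hits $\tau$ {\sl projectively} at $w$ if $F/e$ hits $\tau$ at $w$ for some zero-free holomorphic function $e$ near $\cB(w,R)$.
\end{defi}

Let $\mathcal T$ be the countable set of targets with coefficients in $\mathbb Q(\ii)$ and $R=1/\epsilon\in\mathbb N$. Constants $C_\tau$ may depend on $\tau$. Put $\tau^+=(G,R+1,\epsilon/4)$. Fix $\delta=\delta_\tau\in(0,1]$ such that the values of $G$ at points of $\cB(0,R+1)$ at distance at most $\delta$ differ by less than $\epsilon/4$. The triangle inequality gives:

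\begin{obs}\label{stable}
If $P$ hits $\tau^+$ at $w$ and $\norm{F-P}\le\epsilon/2$ on $\cB(w,R+1)$, then $F$ hits $\tau$ at every point of $\cB(w,\delta)$. \qed
\end{obs}

The next lemma uses the device of~\cite[Theorem 8]{CS}; see also~\cite[Lemma 1.5]{GX1}.

\begin{lem}\label{ray}
Let $a\in\Sp^{2n-1}$ and $b\in\R_+\cdot a$. If an entire map $F$ hits every $\tau\in\mathcal T$ at points $ta$ with $t$ arbitrarily large, then $F$ is hypercyclic for $\T_b$. If this holds projectively and $V=\C^{m+1}$, then the meromorphic map $[F]$ is hypercyclic for $\T_b$.
\end{lem}

\begin{proof}
By density, the hypothesis holds for all targets. Fix a target $\tau$. Choose $0<c_1<\dots<c_q$, with gaps larger than $2R+3$, which are $\delta$-dense modulo $\norm b$. By Runge's theorem, there are polynomials $\chi_i$ in one variable such that
\[
\widetilde G(z)=\sum_i\chi_i(\langle z,a\rangle)\,G(z-c_ia)
\]
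hits $\tau^+$ at every $c_ia$. Suppose $F$ hits $(\widetilde G,c_q+R+1,\epsilon/2)$ at $ta$. By Observation~\ref{stable}, it hits $\tau$ at all points $(t+c_i+x)a$ with $|x|\le\delta$, and one of them is an integer multiple of $b$. In the projective case, apply this to $F/e$, and recall that every holomorphic map $\C^n\to\CP^m$ lifts to $\C^{m+1}\setminus\{0\}$.
\end{proof}

\subsection{Gluing layers}

\begin{defi}
A {\sl layer} of {\sl radius} $r$ and {\sl cost} $d$ is a pair $(c,P)$, where $\norm c=r$ and $P:\B(c,r/4)\to V$ is holomorphic with $\norm P\le e^d$. Its {\sl core} is $\B(c,r/8)$.

The layer {\sl serves} a direction $a$ for $\tau$ if every entire $F$ with $\norm{F-P}\le\epsilon/4$ on the core hits $\tau$ at some point of the core on the ray $\R_+\cdot a$. It serves $a$ {\sl projectively} if every entire $F$ with $\norm{F-P}\le2$ on the core hits $\tau$ projectively at such a point.
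\end{defi}

\begin{lem}\label{glue}
There is an absolute constant $\Lambda\ge1$ with the following property. Let $(c_j,P_j)_{j\ge1}$ be layers with radii $r_j$ and costs $d_j\ge2$, such that
\begin{equation}\label{sparse}
r_j\ge4r_i,\qquad d_j\ge\Lambda d_i\log(4r_j/r_i)\qquad{\scriptstyle(\forall\,i\,<\,j)}.
\end{equation}
Then there is an entire map $F$ with $\norm{F-P_j}\le e^{-d_j}$ on the $j$-th core for every $j$, and
\begin{equation}\label{growth}
\log M_F(r)\le\Lambda\sup_j\,d_j\log^+(2r/r_j).
\end{equation}
\end{lem}

\begin{proof}
We construct polynomial maps $\Delta_j$ of degree at most $\Lambda d_j$, such that $\norm{\Delta_j}\le e^{-2d_j}$ on $\B(0,r_j/2)$, and such that $F_j=\Delta_1+\dots+\Delta_j$ is within $2e^{-2d_j}$ of $P_j$ on the $j$-th core. Bernstein's inequality then gives
\begin{equation}\label{Delta}
\norm{\Delta_j(z)}\le e^{-2d_j}\max\{1,2\norm z/r_j\}^{\Lambda d_j}.
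\end{equation}
Note that $d_{j+1}\ge2d_j$, so $\sum e^{-2d_j}\le1$.

Start with $F_0=0$, and suppose $F_{j-1}$ is constructed. By~\eqref{sparse} and~\eqref{Delta}, it has degree at most $d_j$ and is bounded by $e^{d_j}$ on $\B(0,2r_j)$. Let $p$ be the Taylor polynomial of $P_j$ at $c_j$ of degree $\lceil5d_j\rceil$. Cauchy's estimates give $\norm{p-P_j}\le e^{d_j}2^{-5d_j}\le e^{-2d_j}$ on the core. Bernstein's inequality gives $\norm{p-F_{j-1}}\le e^{22d_j}$ on $\B(0,2r_j)$. Take $\chi$ from Lemma~\ref{cutoff} for $K_0=\cD(0,1/2)$, $K_1=\cD(1,1/8)$ and $k=24d_j$. Then
\[
\Delta_j(z)=\big(p(z)-F_{j-1}(z)\big)\,\chi\big(\langle z,c_j\rangle/r_j^2\big)
\]
has the required properties, with an absolute constant $\Lambda$.

The sum $F=\sum\Delta_j$ is entire, and satisfies~\eqref{growth} by~\eqref{Delta}. The $j$-th core lies in $\B(0,r_k/2)$ for all $k>j$, so $\norm{F-P_j}\le3e^{-2d_j}\le e^{-d_j}$ there.
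\end{proof}

Condition~\eqref{sparse} passes to subsequences. It holds whenever $d_j/r_j^\sigma$ is nondecreasing for some $\sigma>0$ and all ratios $r_{j+1}/r_j$ are at least a constant $A(\sigma)$. If $d_j=r_j^\rho$, then~\eqref{growth} gives $\rho_F\le\rho$.

\begin{obs}\label{conclude}
In Lemma~\ref{glue}, suppose that for every $\tau\in\mathcal T$, each $a\in E\subset\Sp^{2n-1}$ is served by infinitely many layers. By Lemma~\ref{ray}, $F$ is hypercyclic for all $\T_b$ with $b\in\R_+\cdot E$.

Now let $V=\C^{m+1}$, and allow the layers to serve projectively instead. For any constant $v_0$ with $\norm{v_0}\le1$, the map $f=[F+v_0]$ is hypercyclic for the same translations, and $T_f\le\log^+M_F+O(1)$ by Jensen's formula. If $m\ge n$, then $F(\C^n)$ has measure zero in $V$. We can therefore choose $v_0$ so that $F+v_0$ has no zero, and $f$ is holomorphic.
\end{obs}

\section{\bf Proofs of Theorems A(2) and B(1)}\label{sec:bounds}

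\subsection{Regular points}
Let $u$ be plurisubharmonic on $\C^n$ with $u(0)>-\infty$. Let $T_u(r)$ be the mean of $u-u(0)$ over the sphere $\norm z=r$. Jensen's formula reads
\[
T_u(r)=2\int_0^r\nu_u(t)\frac{\dif t}t,\qquad\nu_u(t):=t^{2-2n}\int_{\B(0,t)}\ddc u\wedge\alpha^{n-1},
\]
and $\nu_u$ is nondecreasing. Fix $\eta\in(0,1)$. We call $w$ {\em regular} if $u$ is smooth on $\B(w,\eta)$ and
\[
\eta\,\alpha\le\ddc u\le\eta^{-1}\alpha\qquad\text{on }\B(w,\eta).
\]
Let $I(u)$ be the set of $a\in\Sp^{2n-1}$ whose ray contains an unbounded set of regular points.

\begin{lem}\label{potential}
Let $f$ be as in Theorem~A(2), with $I_f\neq\emptyset$. Then there are $u$ and $\eta$ such that $I_f\subset I(u)$ and $T_u(r)\le CT_f(3r)+C$ for $r\ge1$.
\end{lem}

\begin{proof}
Write $f^*\omega=\ddc u_0$ on $\C^n$. The manifold $Y$ contains an entire curve $\gamma$ with $\gamma'(1)\ne0$. This is clear for $\CP^m$; in general, restrict the nonconstant map $f$ to a line. Put $g(z)=\gamma(z_1^2+\dots+z_n^2)$. Its differential at the $k$-th basis vector $\mathbf e_k$ is $2\gamma'(1)\,\dif z_k$. Hence the form $\sum_k(\T_{b_k}g)^*\omega$ is positive definite at $0$ when $b_k=\mathbf e_k$, and so when each $b_k$ is close to $\mathbf e_k$. Choose such $b_k$ with $u_0(b_k)>-\infty$, and set
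\[
u(z)=\sum_{k=1}^nu_0(z+b_k).
\]
Take $\eta$ small. By Cauchy's estimates, $w$ is regular as soon as $\T_wf$ is close enough to $g$ on $\cB(0,3)$. Thus $I_f\subset I(u)$. The growth bound follows from $\nu_u(t)\le C\nu_{u_0}(3t)$ for $t\ge1$.
\end{proof}

In the next two statements $r\ge2$, we put $N:=1+T_u(64r)$, and constants depend only on $n$ and $\eta$.

\begin{lem}\label{normal}
There is a plurisubharmonic function $v\le0$ on $\B(0,8r)$ with $\ddc v=\ddc u$ and $v(0)\ge-CN$.
\end{lem}

\begin{proof}
Jensen's formula gives $\nu_u(32r)\le CN$. Dilate so that $r=1$. Let $U$ be the Newtonian potential (logarithmic if $n=1$) of the Riesz measure of $u$ restricted to $\B(0,32)$. Its $L^1$ norm on that ball is at most $CN$, and $u-U$ is harmonic there. The coefficients of $\ddc u-\ddc U$ are harmonic functions, and are bounded by $CN$ as distributions of order two. By the mean value property, they are $O(N)$ on $\B(0,24)$, as is each of their derivatives. The Poincar\'e and Dolbeault lemmas give a real function $H$ on $\B(0,16)$ with $\ddc H=\ddc u-\ddc U$ and $|H|\le CN$.

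Now $U+H$ is plurisubharmonic with $L^1$ norm at most $CN$. So $v=U+H-CN$ is nonpositive on $\B(0,8)$, and its mean over the unit sphere is at least $-CN$. Since $u-v$ is pluriharmonic, $v(0)$ equals this mean minus $T_u(r)$.
\end{proof}

\subsection{Counting regular points}

\begin{pro}\label{count}
Let $X_r$ be the set of $a\in\Sp^{2n-1}$ such that the segment $[r,2r]\cdot a$ contains a regular point.
\begin{itemize}
\item[($\diamondsuit1$).] $X_r$ is covered by at most $CN^n(\log r)^{n-1}$ balls of radius $C/r$.
\item[($\diamondsuit2$).] For every $t\ge1$, the outer measure of $X_r$ is at most $Ct^{n-1}N^nr^{1-2n}+Ce^{-t/C}$.
\end{itemize}
\end{pro}

\begin{proof}
Take $v$ from Lemma~\ref{normal}. For $t\ge1$, let $W_t$ be the set of regular points $w$ with $r\le\norm w\le2r$ and $\sup_{\B(w,\eta/2)}v\ge-tN$.

Let $w\in W_t$. The Laplacian of $v$ is bounded on $\B(w,\eta)$, so $v$ differs there from a harmonic function by at most $C$. Since $v\le0$, Harnack's inequality gives $v>-C_1tN$ on $\B(w,\eta/2)$, for some constant $C_1$. Hence $v_t=\max\{v,-C_1tN\}$ equals $v$ on this ball, which carries $(\ddc v_t)^n$-mass at least $c_0>0$. On the other hand, the Chern--Levine--Nirenberg inequality~\cite[III.3.3]{De}, applied with the current $\ddc v_t$, gives
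\[
\int_{\B(0,3r)}(\ddc v_t)^n\le C\,\big(\sup|v_t|\big)^{n-1}\,r^{-2n}\int_{\B(0,4r)}|v_t|\le Ct^{n-1}N^n.
\]
Here we used that the mean of $v_t$ over $\B(0,4r)$ is at least $v(0)$. So an $\eta$-separated subset of $W_t$ has at most $Ct^{n-1}N^n$ points. The directions of $W_t$ are therefore covered by that many balls of radius $C/r$.

For ($\diamondsuit1$), let $\norm w\le2r$. The function $\mu(s)=\sup_{\B(w,s)}v$ is convex in $\log s$, with $\mu(5r)\le0$ and $\mu(3r)\ge v(0)\ge-CN$. Hence $\mu(\eta/2)\ge-CN\log r$. So for $t=C\log r$, the set $W_t$ contains all regular points with $r\le\norm w\le2r$.

For ($\diamondsuit2$), it remains to bound the open set of directions $a$ such that $v<-tN$ somewhere on $[r,2r]\cdot a$. On each complex line through $0$, the function $v$ is subharmonic and nonpositive on $\D(0,8r)$, with $v(0)\ge-CN$. Its Riesz mass in $\D(0,4r)$ is thus at most $CN$. By the Riesz decomposition, Harnack's inequality and Cartan's estimate~\cite[Lecture 11]{Le}, we have $v\ge-tN$ on $\cD(0,2r)$ outside discs whose radii sum to at most $Cre^{-t/C}$. The directions in question thus have angular measure at most $Ce^{-t/C}$ in each line. Integrate over the lines.
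\end{proof}

\begin{proof}[Proof of Theorems A(2) and B(1)]
We may assume $I_f\ne\emptyset$. By Lemma~\ref{potential}, each point of $I_f$ lies in $X_{2^j}$ for infinitely many $j$, and $N\le C+CT_f(2^{j+8})$ when $r=2^j$.

Apply ($\diamondsuit2$) with $t=2C\log j$. Under the hypothesis of Theorem~A(2), the resulting bounds are summable in $j$, and the Borel--Cantelli lemma shows that $I_f$ is null.

If $s>n\rho_f$, then the $s$-th powers of the radii of all the balls given by ($\diamondsuit1$) for $r=2^j$, $j\ge1$, have a finite sum. Hence $\dimh I_f\le s$.
\end{proof}

\section{\bf Proofs of Theorems A(1) and B(2)}\label{sec:constr}

\subsection{Plan}
Set $\theta=2-1/n$ and $\kappa=1/100$. Given $a_0\in\Sp^{2n-1}$, choose unitary coordinates in which $a_0=n^{-1/2}(1,\dots,1)$, and put
\[
Z(x,y)=n^{-1/2}\big(e^{x_1+\ii y_1},\dots,e^{x_n+\ii y_n}\big)\qquad{\scriptstyle(x,\,y\,\in\,\R^n)}.
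\]
The map $\Theta=Z/\norm Z$, restricted to the cube
\[
\mathsf Q=\{(x,y):x_1=0,\ |x_i|\le\kappa,\ |y_i|\le\kappa\}\subset\R^{2n-1},
\]
is a diffeomorphism onto a neighborhood of $a_0$ in the sphere. We fix finitely many such {\em charts} covering the sphere. A {\em slab of width} $\beta$ is a set $\Theta(\mathsf Q\cap\{y_1\in J\})$, where $J\subset[-\kappa,\kappa]$ is an interval of length $\beta$. For $n=1$, it is an arc.

The main step is to serve a slab at the cost predicted by Proposition~\ref{count}.

\begin{pro}\label{slab}
For every target $\tau$, there are $C_\tau$ and $\beta_\tau\in(0,\kappa]$ with the following property. If $r$ is large in terms of $\tau$ and $r^{-1/(4n)}\le\beta\le\beta_\tau$, then all directions of a given slab of width $\beta$ are served by one layer of radius $r$ and cost $C_\tau\beta^{1/n}r^\theta$. For $n\ge2$, they are served projectively.
\end{pro}

We then pave the sphere by slabs, using one slab for each scale.

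\subsection{Interpolation on product sets}
Fix a target $\tau=(G,R,\epsilon)$, and let $D\ge0$ bound the degree of $G$.

\begin{lem}\label{product}
There is $L=L_\tau\ge4(R+1)$ with the following property. Let $W_1,\dots,W_n\subset\C$ be finite $L$-separated sets. For $w\in W_i$, let $s_{i,w}$ be an entire function without zeros on $\cD(w,R+1)$, such that $|\zeta-w|^{D+3}|s_{i,w}(\zeta)|$ does not depend on $w\in W_i$. For $w\in W=W_1\times\dots\times W_n$, put $e_w(z)=\prod_is_{i,w_i}(z_i)$, and let
\[
P(z)=\sum_{w\in W}e_w(z)\,G(z-w).
\]
Then $\norm{P(z)/e_w(z)-G(z-w)}\le\epsilon/8$ on $\cB(w,R+1)$ for every $w\in W$.
\end{lem}

\begin{proof}
Let $z\in\cB(w,R+1)$, and let $w'\in W$ differ from $w$ exactly in the coordinates $i\in S\neq\emptyset$. Then
\[
\Big|\frac{e_{w'}(z)}{e_w(z)}\Big|\le\prod_{i\in S}\Big(\frac{2R+2}{|w_i-w_i'|}\Big)^{D+3},
\qquad
\norm{G(z-w')}\le C_\tau\prod_{i\in S}|w_i-w_i'|^D.
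\]
Since $W_i$ is $L$-separated, $\sum_{w_i'\ne w_i}|w_i-w_i'|^{-3}\le CL^{-3}$. Summing over $w'\ne w$ gives an error of at most $C_\tau L^{-3}$.
\end{proof}

When the $W_i$ are arithmetic progressions, the factors $e_w$ can be made close to $1$.

\begin{lem}\label{sine}
Enlarge $L_\tau$ if necessary. For $c\in\C^n$, an integer $K\ge1$, and $v\in\C$ with $|v|\ge L$, there is an entire map $P$ which hits $\tau^+$ at all points $c+vk$ with $k\in\Z^n$, $|k_i|\le K$, and satisfies
\[
\log\norm{P(z)}\le C_\tau\big(K+\norm{z-c}/|v|+\log|v|\big).
\]
\end{lem}

\begin{proof}
Use Lemma~\ref{product} with $W_i=\{c_i+vk:|k|\le K\}$ and $s_{i,w}(\zeta)=\sigma((\zeta-w)/v)^{D+3}$, where $\sigma(x)=\sin(\pi x)/(\pi x)$. As $|v|\to\infty$, $e_w$ tends to $1$ uniformly on $\cB(w,R+1)$. The growth bound follows from $|\sigma(x)|\le e^{\pi|x|}$.
\end{proof}

\subsection{Layers in one variable}

\begin{lem}\label{chain}
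Let $n=1$, $\ell\ge L$ and $K\ell\le|c|/20$. Take $P$ from Lemma~\ref{sine} with $v=(\ell+\ii\delta)c/|c|$. If $\norm{F-P}\le\epsilon/2$ on $\D(c,2K\ell)$, then $F$ hits $\tau$ at some point of this disc on every ray making an angle at most $K\delta/(2|c|)$ with $c$.
\end{lem}

\begin{proof}
We may assume $c>0$. Let $|\vartheta|\le K\delta/(2c)$. The signed distance from $c+vk$ to the line $e^{\ii\vartheta}\R$ is
\[
-c\sin\vartheta+k(\delta\cos\vartheta-\ell\sin\vartheta).
\]
Since $|\ell\vartheta|\le\delta/40$, the coefficient of $k$ lies in $[0.9\delta,1.1\delta]$. Also $|c\sin\vartheta|\le K\delta/2$. So the distance is at most $\delta$ for some $|k|\le K$, and Observation~\ref{stable} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{slab} for $n=1$]
Let $c/r$ be the midpoint of the arc, $K=\lceil\beta r/\delta\rceil$ and $\ell=r/(20K)$. For large $r$, we have $\ell\ge L$ if $\beta\le\beta_\tau:=\delta/(40L)$. By Lemma~\ref{chain}, the layer $(c,P)$ serves the arc. Its cost is $C_\tau(K+\log r)\le C_\tau\beta r$.
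\end{proof}

\subsection{Layers in several variables}

\begin{lem}\label{crt}
Let $n\ge2$ and $\lambda>0$, and let $r$ be large in terms of $\tau$ and $\lambda$. Let $J\subset[-\kappa,\kappa]$ be an interval of length $\beta$, and suppose
\[
\lambda/r\le h\le1/\log r,\qquad\beta\ge h^{1/(2n)}.
\]
Then there is a layer of radius $r$ and cost $C_\tau\beta^{1/n}h^{-\theta}$ which projectively serves all directions within distance $\delta/(2r)$ of $\Theta\big(h\Z^{2n-1}\cap\mathsf Q\cap\{y_1\in J\}\big)$.
\end{lem}

\begin{proof}
Put $d=\beta^{1/n}h^{-\theta}$, so that $d\ge1/h\ge\log r$. Let $J_1=J$, $\beta_1=\beta$, and let $J_i=[-\kappa,\kappa]$, $\beta_i=1$ for $i\ge2$.

\smallskip\noindent{\bf Step 1: the lattices.}
Let $p_i$ be the largest power of the $i$-th prime not exceeding $\beta_i(\kappa/(\beta h))^{1/n}$. These integers are pairwise coprime, and
\begin{equation}\label{pi}
p_1\cdots p_n\le\kappa/h,\qquad p_i\ge c_0h^{-1/(2n)},\qquad h\sqrt{p_i}\le|J_i|\le Cd\,h^2p_i.
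\end{equation}
Consider the lattice
\[
\Gamma_i=\{(k,l)\in\Z^2:k\equiv\lfloor\sqrt{p_i}\rfloor\,l\pmod{p_i}\}.
\]
Its nonzero vectors have length at least $\sqrt{p_i}/2$. Indeed, if $l=0$ then $|k|\ge p_i$, and if $0<|l|\le\sqrt{p_i}/2$ then $|k|\ge\lfloor\sqrt{p_i}\rfloor\,|l|$. Define
\[
W_i=\big\{rn^{-1/2}e^{h(k+\ii l)}:(k,l)\in\Gamma_i,\ |hk|\le2\kappa,\ hl\in J_i\big\}.
\]
Distinct points of $W_i$ are at distance at least $c_0rh\sqrt{p_i}\ge c_0\lambda\sqrt{p_i}$, which exceeds $L$ for large $r$. The product $W$ of the $W_i$ lies in $\B(ra_0,r/10)$.

\smallskip\noindent{\bf Step 2: $W$ meets the required rays.}
Let $(x,y)=(hk,hl)$ be a lattice point of $\mathsf Q$ with $y_1\in J$. By the Chinese remainder theorem, there is an integer $0\le t<p_1\cdots p_n$ such that $(k_i+t,l_i)\in\Gamma_i$ for all $i$. Since $ht\le\kappa$, the point $re^{ht}Z(x,y)$ belongs to $W$. Its direction is $\Theta(x,y)$.

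\smallskip\noindent{\bf Step 3: the cost.}
Fix $w\in W_i$ and $0<s\le1$. In logarithmic coordinates, the points $w'\in W_i$ with $|w'-w|<sr$ are $(h\sqrt{p_i}/2)$-separated, and lie in a rectangle of size $Cs\times|J_i|$. If $Cs<h\sqrt{p_i}/2$, the only such point is $w$. Otherwise, by comparing areas and using~\eqref{pi}, there are at most $Cs|J_i|/(h^2p_i)\le Cds$ of them. Integrating against $\dif s/s$, we obtain
\[
\#W_i\le Cd,\qquad\sum_{w'\in W_i\setminus\{w\}}\log\frac r{|w-w'|}\le Cd.
\]
Apply Lemma~\ref{product} with
\[
s_{i,w}(\zeta)=\prod_{w'\in W_i\setminus\{w\}}\Big(\frac{\zeta-w'}r\Big)^{D+3}.
\]
The last estimates give $|e_w|\ge e^{-C_\tau d}$ on $\cB(w,R+1)$. On $\B(ra_0,r/4)$ we have $|e_w|\le1$, so $\norm P\le C_\tau d^nr^D\le e^{C_\tau d}$. Multiply $P$ and all the $e_w$ by a constant $e^{C_\tau d}$ so that $|e_w|\ge4/\epsilon$ on $\cB(w,R+1)$. The layer $(ra_0,P)$ still has cost $C_\tau d$.

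If $\norm{F-P}\le2$ on the core, Observation~\ref{stable} shows that $F/e_w$ hits $\tau$ at every point of $\cB(w,\delta)$, for each $w\in W$. By Step 2, these balls meet all the rays in the statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{slab} for $n\ge2$]
Take $h=\lambda/r$, with $\lambda=\lambda(n,\delta)$ so small that each direction of the slab is within $\delta/(2r)$ of the image of a lattice point in the slab. For large $r$ we have $\beta\ge r^{-1/(4n)}\ge h^{1/(2n)}$, and Lemma~\ref{crt} applies.
\end{proof}

\subsection{Proof of Theorem A(1)}
Let $\nu_j$ be the right derivative of $\psi$ with respect to $\log r$ at $r=2^j$. By convexity,
\begin{equation}\label{convex}
\psi(2^j)\le\psi(1)+\sum_{i\le j}\nu_i,\qquad\nu_j\log^+(r/2^j)\le\psi(r).
\end{equation}
As $n\theta=2n-1$, condition~\eqref{test} says that the sequence $\psi(2^j)2^{-j\theta}$ is not in $\ell^n$. By~\eqref{convex} and Young's inequality for convolutions, neither is $\nu_j2^{-j\theta}$. Hence the numbers $x_j=\min\{1,\nu_j2^{-j\theta}\}$ satisfy $\sum x_j^n=\infty$. Put
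\[
r_j=2^{j+1},\qquad d_j=x_j2^{j\theta}/(2\Lambda).
\]

We thin out this sequence, in the manner of P\'olya peaks. Call $j$ a {\em record} if $d_j/\sqrt{r_j}\ge d_i/\sqrt{r_i}$ for all $i<j$. If $i$ is the last record not exceeding $j$, then $x_j\le2^{-(j-i)/2}x_i$, because $\theta\ge1$. So $\sum x_j^n$ diverges over the records. It still diverges after we discard the indices with $x_j^n<2^{-j/(8n)}$, and then keep a suitable residue class modulo a large integer. The remaining pairs $(r_j,d_j)$ satisfy~\eqref{sparse}, and $d_j\to\infty$.

Fix $\tau\in\mathcal T$. If $c_\tau>0$ is small, the widths $\beta_j=c_\tau x_j^n$ satisfy $\beta_j\le\beta_\tau$ and $C_\tau\beta_j^{1/n}r_j^\theta\le d_j$. Moreover $\beta_j\ge r_j^{-1/(4n)}$ for large $j$, and $\sum\beta_j=\infty$. By Proposition~\ref{slab}, a whole chart can be served for $\tau$ by finitely many layers, with radii $r_j$ and costs $d_j$, whose indices are as large as we like.

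List the pairs (target in $\mathcal T$, chart) so that each occurs infinitely often, and serve them one after another with successive blocks of indices. By~\eqref{growth} and~\eqref{convex}, Lemma~\ref{glue} gives $F$ with $\log M_F\le\psi/2$. Since $\psi\to\infty$, Observation~\ref{conclude} finishes the proof. \qed

\subsection{Proof of Theorem B(2)}
We use a standard fact on Cantor sets.

\begin{lem}\label{cantor}
Let $0<s\le1$ and $\log r_{j+1}/\log r_j\to\infty$. Let $h_j=r_j^{-s+o(1)}$ and $\epsilon_j=r_j^{-1+o(1)}$. In any cube of $\R^p$, the points within distance $\epsilon_j$ of $h_j\Z^p$ for all large $j$ form a set of Hausdorff dimension at least $ps$.
\end{lem}

\begin{proof}
By the product inequality~\cite[7.2]{Fa}, we may assume $p=1$. We may also assume $\epsilon_j\le h_j/4$. Each interval of level $j-1$ contains $m_j=\lfloor\epsilon_{j-1}/h_j\rfloor$ intervals of level $j$, separated by gaps of at least $h_j/2$. By~\cite[Example 4.6]{Fa}, the dimension is at least
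\[
\liminf_j\frac{\log m_{j-1}}{-\log(m_jh_j/2)}=s.\qedhere
\]
\end{proof}

Let $(\tau_j)$ list $\mathcal T$, with each target repeated infinitely often. We build one layer for $\tau_j$, of radius $r_j$ and cost $d_j=r_j^\rho$. The radii increase so fast that~\eqref{sparse} and the hypothesis of Lemma~\ref{cantor} hold, and that all constants depending on $\tau_j$ are $r_j^{o(1)}$.

First let $n\ge2$ and $\rho\le\theta$. In a fixed chart, use Lemma~\ref{crt} with $\beta=2\kappa$ and $h=C_jr_j^{-\rho/\theta}$, where $C_j\ge1$ is large in terms of $\tau_j$. Observation~\ref{conclude} and Lemma~\ref{cantor} give a map $f$ with $\rho_f\le\rho$ and $\dimh I_f\ge(2n-1)\rho/\theta=n\rho$.

Next let $n\ge1$ and $\rho\le1$. Use Lemma~\ref{sine} with
\[
c=\ii r_j\mathbf e_1,\qquad K=\lfloor r_j^\rho/C_j\rfloor,\qquad v=\kappa r_j/(\sqrt nK).
\]
For $C_j$ large in terms of $\tau_j$, we have $v\ge L$, and the layer has cost $r_j^\rho$. It serves the directions within $\delta/(2r_j)$ of those of the points $\ii\mathbf e_1+x$, where $x\in(v/r_j)\Z^n$ and $|x_i|\le\kappa/\sqrt n$. Radial projection embeds $\ii\mathbf e_1+\R^n$ smoothly in the sphere. We thus obtain an entire map with $\rho_F\le\rho$ and $\dimh I_F\ge n\rho$. By Observation~\ref{conclude}, this also covers $\CP^m$ for $n=1$.

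In both cases, Theorem~B(1) turns the inequalities into equalities. \qed

\section{\bf Proof of Theorem B(3)}\label{sec:one}

Here $n=1$. The rays are now arbitrary, and explicit interpolation formulas are no longer at hand. Instead, we slide one disc along each ray until all the discs receive enough harmonic measure.

\subsection{Balanced discs}

\begin{lem}\label{balance}
Let $r$ be large and $1\le s\le r/100$. Let $a_1,\dots,a_q\in\Sp^1$ make angles at most $1/100$ with $a_0\in\Sp^1$, and have mutual distances at least $10s/r$. Then there are points $w_i=t_ia_i$, with $t_i\in[0.96r,1.04r]$, having the following property. For any holomorphic maps $P_i:\D(w_i,3s)\to V$ bounded by $r$, there is a layer $(ra_0,P)$ of cost $Cq(\log r)^3$ such that $\norm{P-P_i}\le1/r$ on $\D(w_i,s/2)$ for all $i$.
\end{lem}

\begin{proof}
{\bf Step 1.} For every $t\in[0.96r,1.04r]^q$, the discs $\D(t_ia_i,4s)$ are disjoint. Let $\omega_i(t)$ be the harmonic measure at $\infty$ of the $i$-th boundary circle, in the complement of $\bigcup_l\cD(t_la_l,s)$. It is continuous in $t$. Put $\omega_*=c_0/(q\log r)$, with $c_0$ a small absolute constant.

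Consider the self-map of $[0.96r,1.04r]^q$ which replaces each $t_i$ by the point of the interval nearest to $t_i+\omega_*-\omega_i(t)$. By Brouwer's theorem, it has a fixed point $t$. At this point,
\[
\omega_i\ge\omega_*\ \text{ if }t_i<1.04r,\qquad\omega_i\le\omega_*\ \text{ if }t_i>0.96r.
\]
Suppose $t_i=1.04r$ for some $i$. Let $g_0$ be the Green function of the exterior of $\cD(0,0.97r)$ with pole at $w_i$. Then $g_0(\infty)=\log(1.04/0.97)$, and $g_0\le C\log r$ outside $\D(w_i,s)$. All discs with $t_l=0.96r$ lie in $\cD(0,0.97r)$. By the maximum principle, the other discs have total harmonic measure at least $g_0(\infty)/(C\log r)$. But this total is at most $q\omega_*=c_0/\log r$, a contradiction for small $c_0$. Hence $\omega_i\ge\omega_*$ for all $i$.

\smallskip\noindent{\bf Step 2.} Let $g$ be the Green function with pole at $\infty$ of the complement of $\bigcup_i\cD(w_i,s)$, extended by $0$. It is subharmonic on $\C$, and $g\le\log^+(|z-w_1|/s)\le\log r$ on $\Omega=\D(ra_0,r/2)$. For $s<\varrho<4s$, its mean over the circle $|z-w_i|=\varrho$ is $\omega_i\log(\varrho/s)$. By Harnack's inequality, $g\ge\omega_*/C$ on the annuli $2s\le|z-w_i|\le3s$. So $U=Cq(\log r)^2g$ is at least $20\log r$ on these annuli, for a suitable $C$.

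Take smooth functions $0\le\chi_i\le1$ supported in $\D(w_i,3s)$, equal to $1$ on $\D(w_i,2s)$, with $|\bar\partial\chi_i|\le C$. H\"ormander's theorem~\cite[Theorem 4.4.2]{Ho} gives a solution of $\bar\partial h=\sum P_i\bar\partial\chi_i$ on $\Omega$ with
\[
\int_\Omega\norm h^2e^{-U}\le Cr^4\int_\Omega\Big\lVert\sum P_i\bar\partial\chi_i\Big\rVert^2e^{-U}\le Cr^{-12}.
\]
Then $P=\sum\chi_iP_i-h$ is holomorphic on $\Omega$. On $\D(w_i,s)$, the map $h$ is holomorphic and $U=0$, so $\norm h\le1/r$ on $\D(w_i,s/2)$. Since $U\le Cq(\log r)^3$ on $\Omega$, the mean value inequality gives the stated cost.
\end{proof}

\subsection{End of the proof}
By Theorem~B(1), the infimum is at least $\dimh E$. If $\dimh E=1$, Theorem~A gives equality. Otherwise let $\dimh E<\rho'<\rho<1$. We construct a map of order at most $\rho$. Fix $A$ such that $r_k=A^k$ and $d_k=r_k^\rho$ satisfy~\eqref{sparse}. Divide the circle into finitely many sectors of opening at most $1/50$.

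For $\tau\in\mathcal T$, put $H=\lceil100L/\delta\rceil$. A {\em task} consists of a target $\tau\in\mathcal T$, a residue class modulo $H$, and a sector. Enumerate the tasks, and reserve for the $i$-th task the indices $k\equiv2^{i-1}\pmod{2^i}$.

Fix $\tau$. It has finitely many tasks, so there is $B$ such that any $B$ consecutive indices contain one for each of them. For large $j$, put $x_j=A^{jB}/(100L)$, and divide the circle into $N_j=H\lceil x_j\rceil$ equal arcs, numbered cyclically.

Since $\dimh E<\rho'$, there are balls, with summable $\rho'$-th powers of the diameters, which cover every point of $E$ infinitely often. At most $C_\tau x_j^{\rho'}$ of them have diameter in $(1/x_{j+1},1/x_j]$. Let $\mathcal A_j$ be the family of those among the $N_j$ arcs which meet one of these balls. Then $\#\mathcal A_j\le C_\tau x_j^{\rho'}$, and every point of $E$ lies in an arc of $\mathcal A_j$ for infinitely many $j$.

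Consider a task of $\tau$, and choose an index $k\in[jB,(j+1)B)$ reserved for it. Then $r=r_k$ satisfies $100Lx_j\le r\le C_\tau x_j$. Let $a_1,\dots,a_q$ be the midpoints, lying in the given sector, of the arcs of $\mathcal A_j$ in the given residue class. Put
\[
K=\lceil8r/(\delta N_j)\rceil,\qquad s=4KL.
\]
Both are bounded by $C_\tau$. The choices of $H$ and $x_j$ give $s\le0.4\,r/\lceil x_j\rceil$, so the mutual distances of the $a_i$ are at least $4/\lceil x_j\rceil\ge10s/r$.

Take the points $w_i$ from Lemma~\ref{balance}, and take $P_i$ from Lemma~\ref{chain} with $c=w_i$ and $\ell=L$. The maps $P_i$ are bounded by $C_\tau$ on $\D(w_i,3s)$. For large $j$, Lemma~\ref{balance} yields a layer of radius $r$ and cost $C_\tau r^{\rho'}(\log r)^3\le d_k$, with error $1/r\le\epsilon/4$. Since $K\delta/(2|w_i|)\ge\pi/N_j$, Lemma~\ref{chain} shows that this layer serves all the $q$ arcs.

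Do this for all tasks and all large $j$, and drop the unused indices. For every $\tau\in\mathcal T$, each point of $E$ is served by infinitely many layers. Observation~\ref{conclude} gives the required maps to $\C^m$ and to $\CP^m$. \qed

\section{\bf Proof of Theorem C}\label{sec:finite}

\subsection{Hypercubes arrangement}
We use a Cantor arrangement of cubes, thick enough to meet every ray of a cap. Fat planar systems of squares were used in~\cite{BGLS} to construct entire functions of controlled growth.

Let $\gamma=1/(40n)$, and fix an integer $b\ge2\sqrt{2n}/\gamma$. Given $a_0\in\Sp^{2n-1}$, choose unitary coordinates in which all $2n$ real coordinates of $a_0$ equal $(2n)^{-1/2}$. Cubes are closed, with sides parallel to the real axes. The {\em children} of a cube of side $s$ are obtained by dividing it into $b^{2n}$ equal cubes, and shrinking each about its center to the side $s'=(1-\gamma)s/b$. Let $X$ be the cap of directions $a$ with $\norm{a-a_0}\le\kappa/(8\sqrt{2n})$.

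\begin{lem}\label{segment}
A segment of length $\gamma s$ and direction $a\in X$, lying in a cube of side $s$, contains a segment of length $\gamma s'$ lying in one child.
\end{lem}

\begin{proof}
Call a point bad if it is within $2\gamma s/b$ of a face of the subdivision. Along the segment, each real coordinate moves at constant speed through a length at least $\gamma s/(2\sqrt{2n})\ge s/b$. So each coordinate makes a proportion at most $8\gamma$ of the points bad. Since $16n\gamma<1/2$, the first half of the segment contains a point which is not bad. The subsegment of length $\gamma s'$ starting there stays in one child.
\end{proof}

\begin{lem}\label{patch}
There is $\Lambda_1=\Lambda_1(n)\ge2$ with the following property. Let $d\ge1$. For each child $Q'$ of a cube $Q$, let $p_{Q'}$ be a polynomial map of degree at most $d$, bounded by $e^d$ on $Q'$. Then there is a polynomial map $p_Q$ of degree at most $\Lambda_1d$, bounded by $e^{\Lambda_1d}$ on $Q$, with $\norm{p_Q-p_{Q'}}\le e^{-d}$ on each $Q'$.
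\end{lem}

\begin{proof}
After a dilation and a translation, $Q$ is a fixed cube. Each child is a product of $n$ squares from a fixed family of disjoint squares in $\C$. Products of the polynomials of Lemma~\ref{cutoff} give polynomials $\chi_{Q'}$ of degree at most $Ck$, within $e^{-k}$ of the indicator function of $Q'$ on the union of the children. By Bernstein's inequality, $\norm{p_{Q'}}\le e^{Cd}$ and $|\chi_{Q'}|\le e^{Ck}$ on $Q$. Take $p_Q=\sum\chi_{Q'}p_{Q'}$, where $k$ is a large multiple of $d$.
\end{proof}

At the smallest scale we use staggered grids of cubes, as in~\cite{BG} and~\cite[\S4.3]{GX2}.

\begin{lem}\label{local}
For every target $\tau$, there is $\ell\ge1$ with the following property. For every $a\in\Sp^{2n-1}$ and $S>0$, there is a polynomial map $p$ such that each segment of length $\ell$ and direction $a$ in $\B(0,S)$ passes within $\delta/2$ of a point where $p$ hits $\tau^+$.
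\end{lem}

\begin{proof}
Choose unitary coordinates in which $a$ spans the first real axis. Let $L_0=2R+3$, and let $y_0,\dots,y_{q-1}$ be $\delta/2$-dense in $[0,L_0]^{2n-1}$. Each segment of direction $a$ and length $\ell=(q+1)L_0$ passes within $\delta/2$ of one of the points
\[
(jL_0,\ y_{j\bmod q}+L_0k)\qquad{\scriptstyle(j\,\in\,\Z,\ k\,\in\,\Z^{2n-1})}.
\]
The cubes of side $2R+2$ centered at finitely many of these points can be successively separated by real coordinate hyperplanes. By Kallin's lemma (see~\cite[Lemma 2.3]{BG}), their union is polynomially convex. The Oka--Weil theorem gives $p$.
\end{proof}

\subsection{End of the proof}
Fix $\tau\in\mathcal T$. Let $s_\tau$ be so large that every side $s\ge s_\tau$ satisfies $\gamma s'\ge\ell$ and $\gamma s/(2b)\ge R+3$. Apply Lemma~\ref{local}, with $S=2bs_\tau\sqrt{2n}$, to each direction of a finite $\delta/(4\ell)$-dense subset of the sphere. Choose $d_0\ge1$ such that the resulting polynomials have degree at most $d_0$ and are bounded by $e^{d_0}$ on $\B(0,S)$, and such that $\sum_{i\ge0}\exp(-\Lambda_1^id_0)\le\epsilon/4$.

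For large $r$, start from the cube $Q_0$ with center $ra_0$ and side $\kappa r/\sqrt{2n}$. Pass to children $J$ times, until the side lies in $[s_\tau,2bs_\tau]$. Then $J\le\log r/\log b$. To each cube $Q$ of generation $J$, attach the polynomial belonging to the chosen direction nearest to that of its center, translated to this center. Call it $p_Q$.

Applying Lemma~\ref{patch} $J$ times, we obtain a polynomial map $P$ within $\epsilon/4$ of $p_Q$ on each such $Q$. Its degree and $\log\sup_{Q_0}\norm P$ are at most $\Lambda_1^Jd_0\le d_0r^{\rho-1}$, where $\rho=1+\log\Lambda_1/\log b$ depends only on $n$. By Bernstein's inequality, $(ra_0,P)$ is a layer of cost $r^\rho$ for large $r$.

This layer serves every $a\in X$. Indeed, the ray $\R_+\cdot a$ meets $Q_0$ in a segment of at least $\gamma$ times its side. By Lemma~\ref{segment}, applied $J+1$ times, the ray contains a segment of length $\ell$ in a child of some $Q$ of generation $J$. This segment is at distance at least $R+3$ from $\partial Q$. For large $r$, its direction is within $\delta/(2\ell)$ of the direction used for $p_Q$. So it passes within $\delta$ of a point $w$ where $p_Q$ hits $\tau^+$, with $\cB(w,R+1)\subset Q$. Observation~\ref{stable} applies.

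Finitely many caps $X$ cover the sphere. List the pairs (target in $\mathcal T$, cap) so that each occurs infinitely often, and serve the $j$-th pair at a rapidly increasing radius $r_j$, with cost $r_j^\rho$. Observation~\ref{conclude} gives the desired map, of order at most $\rho$. \qed

\section{\bf Proof of Theorem D}\label{sec:smz}

\subsection{Sets of strong measure zero can be prescribed}
We use a step-by-step construction as in~\cite{GX1}, with radii that do not depend on the directions. Fix $\phi$. Split $\mathbb N$ into infinitely many infinite sets $J_l$. Assign a target of $\mathcal T$ to each $l$, so that every target occurs infinitely often. For $j\in J_l$, denote this target by $\tau_j=(G_j,R_j,\epsilon_j)$.

We claim that there are radii $r_j\to\infty$ with the following property. For any directions $a_1,a_2,\dots$, there are polynomial maps $\Delta_j$, depending only on $a_1,\dots,a_j$, such that:
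\begin{itemize}
\item[($\clubsuit1$).] $\norm{\Delta_j(z)}\le2^{-j}\phi(\norm z)$ on $\C^n$;
\item[($\clubsuit2$).] $\norm{\Delta_j}\le2^{-j-1}\epsilon_i$ on $\cB(0,r_i+R_i+1)$ for $i<j$;
\item[($\clubsuit3$).] $F_j=\Delta_1+\dots+\Delta_j$ hits $\tau_j^+$ at $r_ja_j$.
\end{itemize}
Start with $F_0=0$. Suppose that the degree and the coefficients of $F_{j-1}$ are bounded independently of the directions. Let $K$ exceed this bound on the degree, and also $\deg G_j$. Let $\chi$ be a polynomial of degree less than $2K$ such that $\chi$ vanishes to order $K$ at $0$ and $1-\chi$ vanishes to order $K$ at $1$. Put
\[
\Delta_j(z)=\big(G_j(z-r_ja_j)-F_{j-1}(z)\big)\,\chi\big(\langle z,a_j\rangle/r_j\big).
\]
For $r_j\ge1$, the first factor is at most $Cr_j^{K-1}(1+\norm z)^K$, and the second is at most $Cr_j^{-K}(1+\norm z)^{2K}$. Hence $\norm{\Delta_j(z)}\le Cr_j^{-1}(1+\norm z)^{3K}$. On $\cB(r_ja_j,R_j+1)$, the difference $F_j-G_j(\bullet-r_ja_j)$ is $O(r_j^{K-1}\cdot r_j^{-K})$. The constants do not depend on the directions or on $r_j$. So one large $r_j$ ensures ($\clubsuit1$)--($\clubsuit3$) for all choices, and the induction continues.

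The sum $F=\sum\Delta_j$ lies in $\mathsf S_\phi$. By Observation~\ref{stable}, it hits $\tau_j$ at $r_ja$ whenever $\norm{a-a_j}\le\delta_{\tau_j}/r_j$. If $E$ has strong measure zero, we can choose the directions so that, for each $l$, the balls $\B(a_j,\delta_{\tau_j}/r_j)$ with $j\in J_l$ cover $E$. Lemma~\ref{ray} gives $E\subset I_F$.

\subsection{The converse}
Let $(\epsilon_k)$ be given; we may assume that it decreases strictly to $0$. Choose a continuous, nondecreasing, unbounded function $\psi\ge1$ with
\begin{equation}\label{slow}
\psi\big((4/\epsilon_k+2)^2+1\big)^n=o(k).
\end{equation}
Put $\phi(r)=(2+r)^{\psi(r)}$, and take $F\in\mathsf S_\phi$ with $E\subset I_F$. Let $F^1$ be the first component of $F$, and set
\[
u(z)=\sum_{k=1}^n\log\big(1+|F^1(z+\mathbf e_k)|^2\big)\ge0.
\]
As in Lemma~\ref{potential}, $I_F\subset I(u)$ for a suitable $\eta$.

For $r\ge2$, we have $u\le A\log r$ on $\cB(0,r^2)$, where $A=C\psi(r^2+1)$. The function $v=A\max\{\log(\norm z/r),-1\}$ satisfies $v\ge u$ on $\partial\B(0,r^2)$, and $v<u$ on $\B(0,r)$. The comparison principle~\cite{BT} on $\B(0,r^2)$ gives
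\[
\int_{\B(0,r)}(\ddc u)^n\le\int_{\{v<u\}}(\ddc v)^n\le CA^n.
\]
Let $w_1,w_2,\dots$ be a maximal $\eta$-separated set of regular points, ordered by norm. The last estimate shows that $k\le C\psi\big((\norm{w_k}+2)^2+1\big)^n$. By~\eqref{slow}, $\norm{w_k}\ge4/\epsilon_k$ for all $k\ge k_0$, say. The ray of each $a\in E$ passes within $\eta$ of infinitely many $w_k$. Hence $E$ is covered by the balls $\B(w_k/\norm{w_k},\epsilon_k)$, $k\ge k_0$. \qed

\appendix
\section{\bf A harmonic analogue of Theorem B(1)}\label{app}

The final question of~\cite{GX2} asks whether slow growth also forces a harmonic map to have few hypercyclic directions. It does.

\begin{thm}
Let $h:\R^n\to\R^m$, $n\ge2$, be harmonic, with $\norm{h(x)}\le\exp(C+C\norm x^{\rho})$ for some $\rho>0$. Then the directions $a\in\Sp^{n-1}$ for which $h$ is hypercyclic for $\T_a$, in the space of harmonic maps, form a set of Hausdorff dimension at most $n\rho$. In particular, this dimension is $0$ if $h$ has order zero.
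\end{thm}

\begin{proof}
By the interior derivative estimates, a harmonic function on $\R^n$ extends to an entire function on $\C^n$. The maximum of the extension on the complex ball of radius $s$ is at most $C$ times the maximum on the real ball of radius $Cs$. So the first component of $h$ extends to an entire function $H$ of order at most $\rho$, and locally uniform convergence of its real translates on $\R^n$ implies the same on $\C^n$.

The harmonic polynomial $g=z_1^2+\dots+z_{n-1}^2-(n-1)z_n^2$ has linearly independent differentials at $\mathbf e_1,\dots,\mathbf e_n$. As in Lemma~\ref{potential}, the hypercyclic directions of $h$ therefore lie in $I(u)$, where $u(z)=\sum_k\log(1+|H(z+\mathbf e_k)|^2)$. We conclude by ($\diamondsuit1$) of Proposition~\ref{count}, as in the proof of Theorem~B(1).
\end{proof}

\end{document}
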